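\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\sech}{sech}

\title{The Exact Coordination Ratio of Rand via Vector Fitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the coordination ratio of the randomized policy \emph{Rand} for the scheduling game $R||\sum w_jC_j$ and its extension to congestion games. It was known to lie between $5/3$ and $32/15\approx 2.133$. We show that it equals
\[
\rho^*=\max_{0<q<1}\ \frac{1-q}{8}\Big(\theta(q)+\sqrt{\theta(q)^2+8}\Big)^2\approx 2.0825,
\qquad \theta(q)=\sum_{n\in\mathbb Z}q^{n^2}.
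\]
The upper bound holds for coarse-correlated equilibria of congestion games, and comes from a new dual solution to the semidefinite relaxation of Kashaev. The lower bound holds for pure equilibria on restricted related machines.

We also consider uniform Smith ratios, where \emph{Rand} is known to have ratio at most $2$. We show that this is tight for \emph{Rand}, and give another random ordering policy with ratio at most $17/10$. No anonymous ordering policy can go below $5/3$.
\end{abstract}

\section{Introduction}

When jobs choose their own machines, a designer can still decide how each machine orders the jobs it receives. A family of such local rules is a \emph{coordination mechanism} \cite{CKN}. Its \emph{coordination ratio} compares the cost of a worst equilibrium with the cost of the best centralized schedule.

For the weighted sum of completion times on unrelated machines, Cole, Correa, Gkatzelis, Mirrokni and Olver \cite{CCGMO} analyzed three policies. Two of them are fully understood: \emph{Smith's Rule} has ratio $4$, and \emph{Proportional Sharing} has ratio $(3+\sqrt5)/2$. For the third and best one, \emph{Rand}, they proved an upper bound of $32/15$ and a lower bound of $5/3$.

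Kashaev \cite{Kas} extended all three upper bounds to congestion games by fitting vectors to the dual of one semidefinite program. He also lowered $32/15$ to $2$ in two situations: when all players on a resource have the same Smith ratio, and when the benchmark schedule must itself use \emph{Rand}. The gap for the coordination ratio of \emph{Rand} on general instances remained.

\subsection*{Our contributions}

Our main result closes this gap: the coordination ratio of \emph{Rand} is exactly $\rho^*\approx2.0825$ (Theorems \ref{thm:upper} and \ref{thm:lower}). In particular, the bound of $2$ does not extend to general instances. The value is the same for pure, mixed and coarse-correlated equilibria, and for restricted related machines, unrelated machines and congestion games. In our worst-case instances, the Smith ratios on each machine form a geometric progression, which is why a theta function appears. A special case of the construction shows that both bounds of $2$ in \cite{Kas} are tight.

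For uniform Smith ratios, an improvement therefore requires a different policy. We give a non-preemptive one with coordination ratio at most $17/10$ in the congestion model (Theorem \ref{thm:cap}). This is within $2\%$ of the best possible for anonymous ordering policies (Theorem \ref{thm:53}). The policy is read off from the dual solution. We first compute the largest completion times that the dual can pay for, and then prove that some random order achieves them.

\subsection*{Further related work}

The use of convex duality to bound the price of anarchy goes back to Kulkarni and Mirrokni \cite{KM}, and our fittings can also be read as smoothness arguments in the sense of Roughgarden \cite{Rou}. The inner product associated with \emph{Rand} is due to \cite{CCGMO}. The relaxation and the treatment of coarse-correlated equilibria are those of \cite{Kas}. Layered trees are a standard source of lower bounds for load balancing games \cite{CFKKM}, and both of our constructions are of this type.

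Our main tool comes from energy minimization. There, one proves that equally spaced particles are optimal by comparing the potential with a positive definite function that touches it on the lattice; see Ventevogel and Nijboer \cite{VN} and Cohn and Kumar \cite{CK}. Lemma \ref{lem:kernel} follows this method.

\section{Preliminaries}

\paragraph{Congestion model.} There is a finite set $N$ of players and a finite set $E$ of resources. Player $j$ has a weight $w_j>0$, processing times $p_{ej}>0$ and a strategy set $\mathcal S_j\subseteq 2^E$. Its Smith ratio on $e$ is $\delta_{ej}=p_{ej}/w_j$. For a pure profile $x=(x_j)_{j\in N}$, let $N_e(x)$ be the set of players using $e$.

Scheduling on unrelated machines is the case of singleton strategies. The machines are \emph{restricted related} if, whenever $j$ may use $e$, the time $p_{ej}$ is the product of a size of $j$ and a slowness of $e$. The Smith ratios are \emph{uniform} if all players who may use $e$ have the same ratio $\delta_e$.

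\paragraph{Coordination mechanisms.} An \emph{ordering policy} processes the set $T$ of users of $e$ without preemption or idle time, in a random order that depends only on $(w_j,p_{ej})_{j\in T}$. Let $C_{ej}(T)$ be the expected completion time of $j\in T$. The policy is \emph{anonymous} if players of $T$ with the same weight and processing time have the same expected completion time. The individual and social costs are
\[
C_j(x)=\sum_{e\in x_j}C_{ej}(N_e(x)),\qquad C(x)=\sum_{j\in N}w_jC_j(x).
\]
Under \emph{Rand}, player $k$ precedes player $j$ on $e$ with probability $\delta_{ej}/(\delta_{ej}+\delta_{ek})$. For a fixed profile, it is optimal to sort by Smith ratios \cite{Smi}. The resulting cost is
\[
C^{SR}(x)=\sum_{e\in E}\Big(\sum_{j\in N_e(x)}w_jp_{ej}+\sum_{\{j,k\}\subseteq N_e(x)}w_jw_k\min\{\delta_{ej},\delta_{ek}\}\Big),
\]
where the last sum is over unordered pairs of distinct players. We set $\OPT=\min_xC^{SR}(x)$.

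\paragraph{Equilibria and coordination ratio.} A distribution $\mathcal D$ over pure profiles is a \emph{coarse-correlated equilibrium} if
\[
\mathbb E_{x\sim\mathcal D}\,C_j(x)\le\mathbb E_{x\sim\mathcal D}\,C_j(x_{-j},i)\qquad\forall j\in N,\ i\in\mathcal S_j .
\]
Pure and mixed Nash equilibria are special cases. The coordination ratio of a policy is the supremum of $\mathbb E_{\mathcal D}\,C(x)/\OPT$ over instances and equilibria.

\paragraph{Outline of the paper.} Section \ref{sec:sdp} recalls the relaxation and explains the approach. Section \ref{sec:rand} determines the ratio of \emph{Rand}. Section \ref{sec:uniform} treats uniform Smith ratios.

\section{The semidefinite programming relaxation}\label{sec:sdp}

\subsection{The dual program}

The program \emph{(SDP-SR)} of \cite{Kas} has real variables $y_j$ and vector variables $v_0$ and $v_{ij}$:
\begin{align}
\max\ \sum_{j\in N}y_j&-\tfrac12\|v_0\|^2\nonumber\\
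y_j&\le\sum_{e\in i}w_jp_{ej}-\tfrac12\|v_{ij}\|^2+\langle v_0,v_{ij}\rangle&&\forall j\in N,\ i\in\mathcal S_j,\label{eq:c1}\\
\langle v_{ij},v_{i'k}\rangle&\le\sum_{e\in i\cap i'}w_jw_k\min\{\delta_{ej},\delta_{ek}\}&&\forall (i,j)\ne(i',k).\label{eq:c2}
\end{align}
The next lemma is the form of the method of \cite{Kas} that we need.

\begin{lemma}\label{lem:fit}
Let $c>d\ge0$. Suppose that for every pure profile $x$ there are vectors $v_0,v_{ij}$ that satisfy \eqref{eq:c2} and
\begin{align}
c\,w_jC_j(x_{-j},i)&\le\sum_{e\in i}w_jp_{ej}-\tfrac12\|v_{ij}\|^2+\langle v_0,v_{ij}\rangle\qquad\forall j\in N,\ i\in\mathcal S_j,\label{eq:dev}\\
\tfrac12\|v_0\|^2&\le d\,C(x).\label{eq:norm}
\end{align}
Then for every coarse-correlated equilibrium $\mathcal D$, (SDP-SR) has a feasible solution of value at least $(c-d)\,\mathbb E_{\mathcal D}\,C(x)$. Consequently, the coordination ratio is at most $1/(c-d)$.
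\end{lemma}

\begin{proof}
Scale the vectors of each profile $x$ by $\sqrt{\mathcal D(x)}$, and concatenate them over all $x$. Every inner product is then replaced by its expectation, so \eqref{eq:c2} holds. Set $y_j=c\,w_j\,\mathbb E_{\mathcal D}\,C_j(x)$. The equilibrium condition and \eqref{eq:dev} give \eqref{eq:c1}, and \eqref{eq:norm} gives the bound on the value.

Now let $x^*$ be an optimal profile, and write $v_j^*$ for the vector of player $j$ and strategy $x_j^*$. Summing \eqref{eq:c1} over these strategies and applying \eqref{eq:c2} gives
\[
\sum_jy_j-\tfrac12\|v_0\|^2\le\sum_j\sum_{e\in x_j^*}w_jp_{ej}+\sum_{\{j,k\}}\langle v^*_j,v^*_k\rangle-\tfrac12\Big\|v_0-\sum_jv^*_j\Big\|^2\le\OPT.\qedhere
\]
\end{proof}

\subsection{High-level view of the approach}

We use the coordinates $a_{ej}=\sqrt{w_jp_{ej}}$ and $t_{ej}=\frac12\ln\delta_{ej}$, and the function $\kappa(t)=1/(2\cosh t)$. In these coordinates, the interactions under \emph{Smith's Rule} and \emph{Rand} are translation invariant:
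\begin{align}
w_jw_k\min\{\delta_{ej},\delta_{ek}\}&=a_{ej}a_{ek}\,\ee^{-|t_{ej}-t_{ek}|},\label{eq:smith}\\
w_jC_{ej}(T)&=a_{ej}^2+\sum_{k\in T\setminus\{j\}}a_{ej}a_{ek}\,\kappa(t_{ej}-t_{ek})\qquad\text{under \emph{Rand}.}\label{eq:rand}
\end{align}

The fitting in \cite{Kas} gives the vectors $v_{ij}$ the kernel $\kappa/A$ for a constant $A$. Constraint \eqref{eq:c2} then asks for $\kappa(t)\le A\ee^{-|t|}$, which forces $A\ge1$ as $|t|\to\infty$. The choice $A=1$ gives $32/15$.

However, this constraint has a lot of slack near $t=0$. We exploit it by adding to $v_{ij}$ a second component, orthogonal to $v_0$, whose kernel $\varphi$ is negative at long range. This allows $A<1$, at the cost of slightly longer vectors. We construct $\varphi$ so that \eqref{eq:c2} is tight on an arithmetic progression of values of $t$. The same progression then yields the lower bound.

\section{The Rand policy}\label{sec:rand}

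For $h>0$, define
\[
K(h)=\sum_{n\in\mathbb Z}\kappa(nh),\qquad G(h)=\sum_{n\ge0}\ee^{-nh}.
\]
Let $\alpha(h)>1$ be the positive root of $\alpha^2K=1+\alpha K$, and set
\begin{equation}\label{eq:rho}
\rho(h)=\frac{\alpha^2K}{G}=(1-\ee^{-h})\Big(1+\frac K2+\sqrt{K+\frac{K^2}{4}}\Big),\qquad\rho^*=\sup_{h>0}\rho(h).
\end{equation}
Jacobi's identity $\theta(q)^2=1+4\sum_{n\ge1}q^n/(1+q^{2n})$ gives $K(h)=\theta(\ee^{-h})^2/2$. This turns \eqref{eq:rho} into the expression in the abstract.

\subsection{The upper bound}

We begin with the constants of the fitting.

\begin{lemma}\label{lem:const}
There is $h>\ln2$ with $\rho'(h)=0$. For such an $h$, let
\[
A=\frac{K(\alpha-\frac12)}{G},\qquad c=\frac1{\alpha A},\qquad F(t)=A\ee^{-t}-\kappa(t)\quad(t\in\R).
\]
The following properties hold:
\begin{enumerate}
\item[(i)] $\sum_{n\ge1}nF'(nh)=0$,
\item[(ii)] $1-\frac1{2A}\big(\frac12-2\sum_{n\ge1}F(nh)\big)=c$,
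\item[(iii)] $c-Ac^2/2=1/\rho(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $K(\ln2)\le\frac12+2(\frac25+\frac4{17}+\frac14)<2.28$, so $\rho(\ln2)<2.02$. We also have $K(\ln4)\ge\frac12+2(\frac4{17}+\frac{16}{257})>1.09$, so $\rho(\ln4)>2.04$. Since $\rho(h)\to2$ as $h\to\infty$, the maximum of $\rho$ on $[\ln2,\infty)$ is attained at an interior point.

The definition of $\alpha$ gives $K=1/(\alpha(\alpha-1))$ and $\alpha^2K=\alpha/(\alpha-1)$. It follows that the derivative of $\ln(\alpha^2K)$ with respect to $K$ is $1/((2\alpha-1)K)$. Thus $\rho'(h)=0$ means that $K'/((2\alpha-1)K)=G'/G$, that is, $K'=2AG'$. On the other hand,
\[
\sum_{n\ge1}F(nh)=A(G-1)-\tfrac12\big(K-\tfrac12\big),\qquad\sum_{n\ge1}nF'(nh)=AG'-\tfrac12K'.
\]
The second identity proves (i). By the first, the left side of (ii) equals $(AG-K/2)/A=K(\alpha-1)/A=c$. Finally,
\[
c-\frac{Ac^2}{2}=\frac{\alpha-\frac12}{\alpha^2A}=\frac{G}{\alpha^2K}.\qedhere
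\]
\end{proof}

A function $f$ on $\R$ is \emph{positive definite} if every finite matrix $(f(t_j-t_k))_{j,k}$ is positive semidefinite. This holds if $f$ is even, continuous and integrable, and has a nonnegative Fourier transform $\hat f$. For example, $\hat\kappa(\xi)=\frac\pi2\sech(\pi\xi/2)$, so $\kappa$ is positive definite. We also use P\'olya's criterion \cite{Pol}: an even, continuous, integrable function that is convex and nonincreasing on $[0,\infty)$ has a nonnegative Fourier transform.

\begin{lemma}\label{lem:kernel}
Let $h$, $A$ and $F$ be as in Lemma \ref{lem:const}. There is an even positive definite function $\varphi$ such that
\[
\kappa(t)+\varphi(t)\le A\ee^{-|t|}\quad\forall t\in\R,\qquad\varphi(0)=-2\sum_{n\ge1}F(nh).
\]
\end{lemma}

\begin{proof}
For $t\in\R$, define
\[
g(t)=-\sum_{n\ge1}nF(t+nh),\qquad M(t)=\sum_{n\ge1}n\sech^3(t+nh).
\]
Both series may be differentiated termwise. Both functions and their derivatives decay exponentially as $t\to+\infty$. We have
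\begin{equation}\label{eq:g}
2g(t)-g(t+h)-g(t-h)=F(t),\qquad g-g''=M,\qquad g'(0)=0.
\end{equation}
The first identity follows by shifting the summation index. The second follows from $F''-F=\kappa-\kappa''=\sech^3$. The third is Lemma \ref{lem:const}(i).

Now set
\[
\psi(t)=g(|t|),\qquad\varphi(t)=2\psi(t)-\psi(t+h)-\psi(t-h).
\]
Then $\varphi$ is even, and $\varphi(0)=2g(0)-2g(h)=-2\sum_{n\ge1}F(nh)$.

\emph{Positive definiteness.} Since $g'(0)=0$, the function $\psi$ is twice continuously differentiable. It satisfies $\psi-\psi''=M_0$, where $M_0(t)=M(|t|)$. The second derivative of $\sech^3$ is $3\sech^3\cdot(3-4\sech^2)$. This is positive on $[\ln2,\infty)$, where $\sech\le4/5$. As $h>\ln2$, every term of $M$ is convex and decreasing on $[0,\infty)$. P\'olya's criterion gives $\widehat{M_0}\ge0$, and hence
\[
\hat\varphi(\xi)=\frac{4\sin^2(h\xi/2)}{1+\xi^2}\,\widehat{M_0}(\xi)\ge0 .
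\]

\emph{The upper bound on $\varphi$.} We must show that $\varphi(t)\le F(t)$ for $t\ge0$. For $t\ge h$, equality holds by \eqref{eq:g}. For $0\le t\le h$, the same identity gives
\[
\varphi(t)=F(t)-\chi(h-t),\qquad\text{where }\chi(s)=g(s)-g(-s).
\]
We have $\chi(0)=0$ and $\chi'(0)=2g'(0)=0$. For $s\ge0$, we also have
\[
\chi''(s)-\chi(s)=\sum_{n\ge1}n\big(\sech^3(nh-s)-\sech^3(nh+s)\big)\ge0,
\]
because $|nh-s|\le nh+s$. Therefore $\chi(s)=\int_0^s\sinh(s-u)\,(\chi''-\chi)(u)\,du\ge0$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $\mathcal D$ be a coarse-correlated equilibrium of a congestion game under Rand. Then (SDP-SR) has a feasible solution of value at least $\mathbb E_{\mathcal D}\,C(x)/\rho^*$. Hence the coordination ratio of Rand is at most $\rho^*$.
\end{theorem}

\begin{proof}
Take $h$, $A$, $c$ and $\varphi$ from the two lemmas. Only finitely many values $t_{ej}$ occur in the instance. By positive definiteness, we can choose vectors $b_t$ and $b'_t$, indexed by these values, with
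\[
\langle b_s,b_t\rangle=\kappa(s-t),\qquad\langle b'_s,b'_t\rangle=\varphi(s-t),\qquad\langle b_s,b'_t\rangle=0 .
\]
Fix a pure profile $x$. Our vectors have one orthogonal block for each resource $e$:
\begin{itemize}
\item $v_0(e)=c\sqrt A\,\sum_{k\in N_e(x)}a_{ek}\,b_{t_{ek}}$,
\item $v_{ij}(e)=\mathbf 1_{\{e\in i\}}\,a_{ej}\,(b_{t_{ej}}+b'_{t_{ej}})/\sqrt A$.
\end{itemize}
We check the hypotheses of Lemma \ref{lem:fit}. First,
\[
\langle v_{ij},v_{i'k}\rangle=\frac1A\sum_{e\in i\cap i'}a_{ej}a_{ek}\,(\kappa+\varphi)(t_{ej}-t_{ek}),
\]
so \eqref{eq:c2} follows from Lemma \ref{lem:kernel} and \eqref{eq:smith}.

Next, Lemma \ref{lem:const}(ii) says that $1-(\kappa(0)+\varphi(0))/(2A)=c$. The right side of \eqref{eq:dev} is therefore
\[
c\sum_{e\in i}\Big(a_{ej}^2+\sum_{k\in N_e(x)}a_{ej}a_{ek}\,\kappa(t_{ej}-t_{ek})\Big).
\]
By \eqref{eq:rand}, this is at least $c\,w_jC_j(x_{-j},i)$.

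Finally, \eqref{eq:rand} and $\kappa(0)\le1$ give
\[
\tfrac12\|v_0\|^2=\frac{Ac^2}2\sum_{e\in E}\ \sum_{j,k\in N_e(x)}a_{ej}a_{ek}\,\kappa(t_{ej}-t_{ek})\le\frac{Ac^2}2\,C(x).
\]
Lemma \ref{lem:fit} applies with $d=Ac^2/2$, and $c-d=1/\rho(h)\ge1/\rho^*$ by Lemma \ref{lem:const}(iii).
\end{proof}

\subsection{A matching lower bound}

\begin{theorem}\label{thm:lower}
For all $h,\varepsilon>0$, there is an instance on restricted related machines with a pure Nash equilibrium $x$ under Rand such that $C(x)\ge(\rho(h)-\varepsilon)\,\OPT$. Hence the coordination ratio of Rand is exactly $\rho^*$.
\end{theorem}

\begin{proof}
Write $K,G,\alpha$ for the values of these functions at $h$. Fix positive integers $m$, $L$ and $D\ge\alpha$, and set
\[
\omega=\frac\alpha D,\qquad\tau=\frac{\frac12+DK}{1+\alpha K},\qquad K_r=\sum_{r'=1}^m\kappa((r-r')h)\le K\quad(1\le r\le m).
\]
The machines are the nodes of a complete $D$-ary tree with depths $0,\dots,L$. A machine at depth $\ell<L$ has slowness $\tau^\ell$, and a leaf has slowness $(1+\alpha K)\tau^L$. Each edge between depths $\ell-1$ and $\ell$ carries $m$ jobs, which we call jobs of level $\ell$. They may use only the two endpoints of their edge. The $r$-th of them has weight $\omega^\ell\ee^{-rh}$ and size $\omega^\ell\ee^{rh}$. On a machine of slowness $z$, its coordinates are thus $a=\omega^\ell\sqrt z$ and $t=rh+\frac12\ln z$.

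Let $x$ send every job to the parent endpoint of its edge. By \eqref{eq:rand}, the $r$-th job on an edge of level $\ell$ has weighted completion time
\[
\tau^{\ell-1}\omega^{2\ell}\big(\tfrac12+DK_r\big).
\]
If $\ell<L$, moving to the child would give it $\tau^\ell\omega^{2\ell}(1+\omega DK_r)=\tau^\ell\omega^{2\ell}(1+\alpha K_r)$. If $\ell=L$, it would get $\tau^\ell\omega^{2\ell}(1+\alpha K)$, which is at least this expression. The function $y\mapsto(\frac12+Dy)/(1+\alpha y)$ is increasing and equals $\tau$ at $y=K$. Hence no job gains by moving, and $x$ is an equilibrium. Its cost is
\[
C(x)=\sum_{\ell=1}^L(D\tau\omega^2)^\ell\sum_{r=1}^m\frac{\frac12+DK_r}{\tau}.
\]

Let $x^*$ send every job to the child endpoint. By \eqref{eq:smith}, a machine of depth $\ell\ge1$ and slowness $z$ then costs
\[
z\,\omega^{2\ell}\sum_{1\le r'\le r\le m}\ee^{-(r-r')h}\le z\,\omega^{2\ell}\,mG
\]
under \emph{Smith's Rule}. Therefore
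\[
\OPT\le C^{SR}(x^*)\le mG\Big(\sum_{\ell=1}^L(D\tau\omega^2)^\ell+\alpha K\,(D\tau\omega^2)^L\Big).
\]
As $D\to\infty$, we have $\tau/D\to K/(1+\alpha K)=1/\alpha^2$, and so $D\tau\omega^2\to1$. It follows that
\[
\liminf_{D\to\infty}\frac{C(x)}{\OPT}\ge\frac{L}{L+\alpha K}\cdot\frac{\alpha^2}{G}\cdot\frac1m\sum_{r=1}^mK_r .
\]
The right side tends to $\alpha^2K/G=\rho(h)$ as $L,m\to\infty$.
\end{proof}

\begin{remark}
The two proofs show that every critical point $h>\ln2$ of $\rho$ is a global maximizer, so the supremum in \eqref{eq:rho} is attained. Evaluating \eqref{eq:rho} numerically gives $\ee^{-h}\approx0.245$, $A\approx0.904$ and $\rho^*\approx2.0825$.
\end{remark}

\begin{remark}\label{rem:two}
For $m=1$, the same proof works with $K=\frac12$, $G=1$ and $\alpha=2$, and the ratio tends to $2$. These instances have uniform Smith ratios. Moreover, $x^*$ puts at most one job on each machine, so its cost is the same under \emph{Rand} and under \emph{Smith's Rule}. Both upper bounds of $2$ in \cite{Kas} are therefore tight.
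\end{remark}

\section{Uniform Smith ratios}\label{sec:uniform}

In this section, $p_{ej}=\delta_ew_j$. For a set $T$ of players, define
\[
s(T)=\Big(\Big(\sum_{j\in T}w_j\Big)^2+\sum_{j\in T}w_j^2\Big)^{1/2}.
\]
Every order of $T$ on $e$ has total weighted completion time $\delta_es(T)^2/2$. An ordering policy thus only decides how this cost is divided among the players. \emph{Rand} orders them uniformly at random, so a heavy player waits for half of a crowd of light ones. This is what the instances of Remark \ref{rem:two} exploit.

\subsection{The Cap policy}

Fix $\lambda=17/14$, $\mu=2/7$ and $\gamma=\sqrt{\lambda\mu}=\sqrt{17}/7\approx0.58902$. Note that $\lambda+\mu=3/2$. For $w,s\ge0$, define
\[
u(w,s)=\min\{w,\gamma s/\lambda\},\qquad H(w,s)=\lambda w^2+\gamma s\,u(w,s)-\tfrac\lambda2\,u(w,s)^2 .
\]
Thus $H=\lambda w^2+\mu s^2/2$ if $\gamma w\ge\mu s$, and $H=\lambda w^2/2+\gamma ws$ otherwise. The function $H$ is continuously differentiable, with
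\begin{equation}\label{eq:dH}
\partial_wH=2\lambda w+(\gamma s-\lambda w)_+,\qquad\partial_sH=\min\{\gamma w,\mu s\}.
\end{equation}
We will use $H$ as a cap on the cost of each player. The key point is that these caps add up to at least the total cost.

\begin{lemma}\label{lem:cover}
Every set $T$ of players satisfies $\sum_{j\in T}H(w_j,s(T\setminus\{j\}))\ge s(T)^2/2$.
\end{lemma}

\begin{proof}
Let $\Delta(w)$ be the left side minus the right side. It is continuous and homogeneous of degree two on the nonnegative orthant, and it does not change when zero coordinates are deleted. Suppose that its minimum on the simplex $\sum_jw_j=1$ is negative. Take a minimizer, delete its zero coordinates, and sort the others as $w_1\ge\dots\ge w_n>0$. We have $n\ge2$, since $\Delta=\lambda-1>0$ for $n=1$.

At this point all partial derivatives of $\Delta$ are equal. By Euler's identity, they equal $2\Delta<0$. We will contradict this.

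Write $a=w_1$, $r=w_n$, $Q=\sum_jw_j^2$ and $s_j=s(T\setminus\{j\})$. Then $s_j^2=1+Q-2w_j$ and $r\le Q\le a$. By \eqref{eq:dH},
\begin{equation}\label{eq:partial}
\partial_j\Delta=(2\lambda-1)w_j+(\gamma s_j-\lambda w_j)_+-1+\sum_{k\ne j}\min\Big\{\frac{\gamma w_k}{s_k},\mu\Big\}(1-w_k+w_j).
\end{equation}
Since $2(1-w_k+w_j)=s_k^2+(2-s_j^2)$, the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
\frac{1-w_k+w_j}{s_k}\ge\sqrt{2-s_j^2}.
\end{equation}
Call $k$ \emph{heavy} if $\gamma w_k\ge\mu s_k$. The heavy players form an initial segment of $1,\dots,n$. There are at most two of them, because $s_3^2\ge6w_3^2$ if $n\ge3$, and $6\mu^2>\gamma^2$.

\medskip\noindent\emph{Case 1: two players are heavy.} If $n=2$, then $\Delta=(\lambda+\mu)Q-(1+Q)/2=Q-\frac12\ge0$, a contradiction. If $n\ge3$, let $y=w_1+w_2\le1-r$. By Cauchy--Schwarz,
\[
s_n\ge\sqrt{(1-r)^2+y^2/2}\ge\frac{2(1-r)+y}{\sqrt6}.
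\]
Keeping only $k=1,2$ in the sum in \eqref{eq:partial}, we get
\[
\partial_n\Delta\ge(\lambda-1)r+\gamma\,\frac{2(1-r)+y}{\sqrt6}-1+\mu(2-y+2r).
\]
The right side is decreasing in $y$, so we may set $y=1-r$. Since $\gamma\sqrt{3/2}>5/7=1-\mu$, this gives $\partial_n\Delta\ge(\lambda+4\mu-2)r=5r/14>0$.

\medskip\noindent\emph{Case 2: at most one player is heavy, and $a\ge5/12$.} Here $2-s_1^2\ge1+a\ge17/12$, and $\gamma\sqrt{17/12}>7/10$. By \eqref{eq:partial} and \eqref{eq:amgm},
\[
\partial_1\Delta\ge\tfrac{10}7a-1+\tfrac7{10}(1-a)=\tfrac{51}{70}a-\tfrac3{10}>0 .
\]

In the remaining cases $a<5/12$. Thus $n\ge3$ and $r\le(1-a)/2$, and also $r\le1/3$. Write $\sigma=s_n$ and $z=\gamma\sqrt{2-\sigma^2}$. From $r\le Q\le a$, we obtain
\[
\tfrac23\le\sigma^2\le\tfrac{17}{12},\qquad z\ge\gamma\sqrt{7/12}>0.44 .
\]

\noindent\emph{Case 3: no player is heavy, and $a<5/12$.} By \eqref{eq:partial} and \eqref{eq:amgm}, and since $z>3/14$,
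\[
\partial_n\Delta\ge\tfrac3{14}r+\gamma\sigma-1+(1-r)z\ge\tfrac1{14}+\gamma\sigma-1+\tfrac23z .
\]
The last expression is concave in $\sigma^2$. It exceeds $0.005$ at $\sigma^2=2/3$, and it exceeds $0.07$ at $\sigma^2=17/12$. Hence $\partial_n\Delta>0$.

\medskip\noindent\emph{Case 4: exactly one player is heavy, and $a<5/12$.} Using $\lambda+\mu-1=\frac12$, we now get
\[
\partial_n\Delta\ge\tfrac12r+\gamma\sigma-1+\mu(1-a)+(1-a-r)z .
\]
If $\sigma\ge1$, this is at least $\gamma-1+\frac7{12}(\mu+0.44)>0.01$. If $\sigma<1$, then $z>\frac12$, so we may replace $r$ by its upper bound $(1-a)/2$:
\[
\partial_n\Delta\ge\gamma\sigma-1+(1-a)\Big(\tfrac{15}{28}+\tfrac\gamma2\sqrt{2-\sigma^2}\Big).
\]
This bound is decreasing in $a$ and increasing in $\sigma\in[0,1]$. For $a\le2/5$, it is at least its value at $(a,\sigma^2)=(2/5,2/3)$, which exceeds $0.006$. For $a>2/5$, we use $Q\ge a^2+(1-a)r$ to get
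\[
\sigma^2\ge1+a^2-(1+a)r\ge\tfrac12(1+3a^2)\ge0.74 .
\]
The bound is then at least its value at $(a,\sigma^2)=(5/12,0.74)$, which exceeds $0.01$. So $\partial_n\Delta>0$ in this case too.
\end{proof}

We now use Queyranne's description of the single-machine scheduling polyhedron \cite{Que}. For positive processing times $(p_j)_{j\in T}$, a vector $(\bar C_j)_{j\in T}$ dominates a convex combination of completion time vectors of orders of $T$ if and only if
\[
\sum_{j\in U}p_j\bar C_j\ge\frac12\Big(\Big(\sum_{j\in U}p_j\Big)^2+\sum_{j\in U}p_j^2\Big)\qquad\forall U\subseteq T .
\]
Take $p_j=\delta_ew_j$ and $\bar C_j=\delta_eH(w_j,s(T\setminus\{j\}))/w_j$. Since $H$ is nondecreasing in $s$, the inequality for $U$ follows from Lemma \ref{lem:cover} applied to $U$. Hence there is a distribution over orders of $T$ with
\begin{equation}\label{eq:cap}
w_jC_{ej}(T)\le\delta_e\,H(w_j,s(T\setminus\{j\}))\qquad\forall j\in T .
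\end{equation}
Such a distribution is a solution of a finite linear system that depends only on the weights in $T$. Averaging over permutations of players of equal weight makes it anonymous. The policy \emph{Cap} draws its order from such a distribution.

\begin{theorem}\label{thm:cap}
Let $\mathcal D$ be a coarse-correlated equilibrium of a congestion game with uniform Smith ratios under Cap. Then (SDP-SR) has a feasible solution of value at least $\frac{10}{17}\,\mathbb E_{\mathcal D}\,C(x)$. Hence the coordination ratio of Cap on these games is at most $17/10$.
\end{theorem}

\begin{proof}
Fix a pure profile $x$, and write $s_e=s(N_e(x))$. We use the following vectors in $\R^E$:
\begin{itemize}
\item $v_0(e)=\sqrt{\delta_e}\;\gamma s_e/\lambda$,
\item $v_{ij}(e)=\mathbf 1_{\{e\in i\}}\,\sqrt{\delta_e}\;u(w_j,s_e)$.
\end{itemize}
Constraint \eqref{eq:c2} holds because $0\le u(w_j,s_e)\le w_j$. The right side of \eqref{eq:dev} equals $\frac1\lambda\sum_{e\in i}\delta_eH(w_j,s_e)$. By \eqref{eq:cap} and the monotonicity of $H$ in $s$, this is at least $\frac1\lambda w_jC_j(x_{-j},i)$. Finally,
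\[
\tfrac12\|v_0\|^2=\frac\mu\lambda\sum_{e\in E}\frac{\delta_es_e^2}{2}=\frac\mu\lambda\,C(x).
\]
Lemma \ref{lem:fit} applies with $c-d=(1-\mu)/\lambda=10/17$.
\end{proof}

\subsection{A lower bound for anonymous ordering policies}

The value $5/3$ is the lower bound proved for \emph{Rand} in \cite{CCGMO}. For completeness, we give a construction in the style of \cite{CFKKM} in which all jobs have the same size and weight. It therefore applies to every anonymous ordering policy.

\begin{theorem}\label{thm:53}
Every anonymous ordering policy has coordination ratio at least $5/3$, even for pure equilibria on restricted related machines with uniform Smith ratios.
\end{theorem}

\begin{proof}
All jobs have unit size and weight. By anonymity, each of $k$ jobs on a machine of slowness $z$ has expected completion time $z(k+1)/2$.

Take a complete binary tree of machines with depths $0,\dots,L$, where depth $\ell$ has slowness $(3/4)^\ell$. Attach two paths to each leaf, each with slownesses $(3/4)^L(2/3)^r$ for $r=0,\dots,L$. Direct all edges away from the root. Each edge is a job that may use its two endpoints.

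Send every job to the tail of its edge. A tree machine then holds two jobs, and a path machine holds one, unless it ends its path. Since $\frac32=2\cdot\frac34$ and $1=\frac32\cdot\frac23$, every job is indifferent between its two machines, except for the last job of each path. We make the last machine of each path $3/2$ times slower, so that this job is indifferent too. The profile is then an equilibrium.

We measure costs in units of $(3/2)^L$ and let $L\to\infty$. In the equilibrium, the cost of the tree tends to $9$ and that of the paths tends to $6$. If every job goes to the head of its edge instead, these costs tend to $3$ and $6$. The ratio thus tends to $15/9$.
\end{proof}

\section{Concluding remarks}

The relaxation of \cite{Kas} turns out to certify the exact coordination ratio of \emph{Rand}, as it does for \emph{Smith's Rule} and \emph{Proportional Sharing}. What was needed was a component of the dual vectors that is orthogonal to $v_0$.

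We have not determined the best ratio over all policies. For uniform Smith ratios, the best anonymous ordering policy has ratio between $5/3$ and $17/10$. For general instances, our results settle \emph{Rand} only, and Theorem \ref{thm:cap} suggests that policies which look at weights as well as Smith ratios can do considerably better. Finally, \emph{Cap} has mixed equilibria because the games are finite, but we do not know whether its orders can be chosen so that pure equilibria always exist.

\end{document}
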